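\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,linktoc=page]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Fq}{\FF_q}
\newcommand{\mfk}{\mathfrak{m}}
\newcommand{\nfk}{\mathfrak{n}}
\newcommand{\Pfk}{\mathfrak{P}}
\newcommand{\Qfk}{\mathfrak{Q}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ovl}{\overline}
\newcommand{\ang}[1]{\langle #1 \rangle}
\newcommand{\anginf}[1]{\langle #1 \rangle_\infty}
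\newcommand{\vgf}{\Pi_v^{\mathrm{geo}}}
\newcommand{\vgg}{\Gamma_v^{\mathrm{geo}}}
\newcommand{\bggs}{\mathcal{G}^{\mathrm{geo}}}
\newcommand{\ggs}{G_\ell^{\mathrm{geo}}}
\newcommand{\ggsf}{G_f^{\mathrm{geo}}}

\title[A Short Proof of the Geometric Gross-Koblitz-Thakur Formula]{A Short Proof of the Gross-Koblitz-Thakur Formula \\ for Geometric Gauss Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short and elementary proof of Chang's Gross-Koblitz-type formula, which expresses geometric Gauss sums over $\Fq[\theta]$ through special $v$-adic gamma values.
The main step is a congruence modulo $v^{q^N}$ between a Gauss sum and a product over the monic polynomials of degree $N$.
We obtain it by truncating the composition law of the Carlitz module and evaluating at a torsion point.
This one computation replaces the duality identity of Anderson-Brownawell-Papanikolas, the adjoint Carlitz module, and the comparison of pairings in the original proof.
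It also leads directly to the reflection formula, the Hasse-Davenport product relation, and Stickelberger's theorem for these sums.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{The Gross-Koblitz formula}

This paper concerns the relation between Gauss sums and gamma values over function fields.
In the classical theory, the formula of Gross and Koblitz \cite{GK79} writes a Gauss sum as a power of a uniformizer times a product of $p$-adic gamma values along a Frobenius orbit.
It has two counterparts over $\Fq[\theta]$.
The ``arithmetic'' one is due to Thakur \cite{Tha88}.
The ``geometric'' one is the main theorem of Chang's paper \cite{Cha25}, where the relevant Gauss sums were first defined.
Our purpose is to prove Chang's theorem directly from the definition of the Carlitz module.

\subsection{Gauss sums and gamma functions in positive characteristic}

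Let $q$ be a power of a prime $p$, and put $A := \Fq[\theta]$ and $k := \Fq(\theta)$.
We write $A_+$ for the monic polynomials in $A$ and $A_{+,N}$ for those of degree $N$.
Throughout, $v \in A_{+,d}$ is irreducible, $\nfk \in A_+$ is prime to $v$, and $\ell$ is the order of $v$ modulo $\nfk$.
The $v$-adic completions of $A$ and $k$ are $A_v$ and $k_v$, and the algebraic closure $\ovl{k}$ is taken inside a completed algebraic closure $\CC_v$ of $k_v$.
We abbreviate
$$
\mfk := v^\ell - 1, \qquad n := d\ell, \qquad \FF := \FF_{q^n} \subseteq \ovl{k}.
$$

\subsubsection{Geometric Gauss sums}

The Carlitz polynomials $C_a(X) \in A[X]$ depend $\Fq$-linearly on $a \in A$, and are determined by $C_1 = X$, $C_\theta = \theta X + X^q$ and $C_{ab} = C_a \circ C_b$.
Let $\Lambda_\nfk \subseteq \ovl{k}$ be the set of roots of $C_\nfk$, let $K_\nfk := k(\Lambda_\nfk)$, and let $\Pfk$ be the prime above $v$ given by $K_\nfk \subseteq \CC_v$.
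The constant field of $K_\nfk$ is $\Fq$, and $\Pfk$ is unramified of residue degree $\ell$ over $v$ \cite[Chapter 12]{Ros02}.

There are two ways to lift from the residue field $\FF_\Pfk$.
For $z \in \FF_\Pfk$, let $\psi(z)$ be the element of $\FF$ reducing to $z$.
If $C_\nfk(z) = 0$, let $\omega(z)$ be the element of $\Lambda_\nfk$ reducing to $z$.
Chang's \textit{geometric Gauss sum} attached to $x \in \nfk^{-1}A$ is
$$
\bggs_x := 1 + \sum_{z \in \FF_\Pfk^\times} \omega\left(C_{\mfk x}(z^{-1})\right) \psi(z) \in K_\nfk\FF.
$$
It depends only on $x$ modulo $A$.
We denote by $\tau_q$ the automorphism of $K_\nfk\FF$, of order $n$, which fixes $K_\nfk$ and is the $q$-th power map on $\FF$.

\subsubsection{Gauss sum monomials}

Let $x \in \nfk^{-1}A$ and $y \in (q^n-1)^{-1}\ZZ$.
Write $\anginf{x}$ for the representative of $x$ modulo $A$ of negative degree (with $\deg 0 = -\infty$), and $\ang{y}$ for the representative of $y$ modulo $\ZZ$ in $[0,1)$.
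Their digits are defined by
\begin{equation} \label{eq-digits}
\anginf{x} = \sum_{e=0}^{\ell-1} \frac{x_e v^e}{v^\ell-1} \quad (\deg x_e < d),
\qquad
\ang{y} = \sum_{s=0}^{n-1} \frac{y_s q^s}{q^n-1} \quad (0 \leq y_s < q).
\end{equation}
We read the index $e$ modulo $\ell$ and the index $s$ modulo $n$.
The \textit{Gauss sum monomials} are
$$
\ggs(x,y) := \prod_{s=0}^{n-1} (\bggs_x)^{y_s\tau_q^s}
\quad\text{and}\quad
\ggs(x) := \prod_{s=0}^{n-1} (\bggs_x)^{\tau_q^s}.
$$

\subsubsection{\texorpdfstring{$v$}{v}-adic gamma functions}

For $x \in A_v$, let $x^\flat$ be $x$ if $x$ is a unit and $1$ otherwise.
For $N \geq 0$, put
$$
P_N(x) := \prod_{a \in A_{+,N}} \frac{x+a}{a}
\quad\text{and}\quad
P_N^\flat(x) := \prod_{a \in A_{+,N}} \frac{(x+a)^\flat}{a^\flat}.
$$
If $N \geq dr$, then $a$ and $x+a$ both meet each class modulo $v^r$ exactly $q^{N-dr}$ times, so $P_N^\flat(x) \equiv 1 \pmod{v^r}$.
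Hence for $w = \sum_{N \geq 0} w_Nq^N \in \ZZ_p$ with $0 \leq w_N < q$, the factorials
$$
\vgf(x) := \prod_{N \geq 0} P_N^\flat(x)^{-1}
\quad\text{and}\quad
\vgf(x,w) := \prod_{N \geq 0} P_N^\flat(x)^{-w_N}
$$
converge in $A_v^\times$.
The gamma functions of Thakur \cite[Section 5]{Tha91} and Goss \cite[Section 9.9]{Gos96} are, respectively,
$$
\vgg(x) := \vgf(x)/x^\flat
\quad\text{and}\quad
\vgg(x,w) := \vgf(x,w-1)/x^\flat.
$$

\subsection{Gross-Koblitz-Thakur formulas}

\subsubsection{The statement}

In the notation of \eqref{eq-digits}, define
$$
\delta(x) := \prod_{\substack{0 \leq e < \ell \\ x_e \in A_+}} v\anginf{v^{\ell-e-1}x}
\quad\text{and}\quad
\delta(x,y) := \prod_{\substack{0 \leq e < \ell \\ x_e \in A_+}} \left( v\anginf{v^{\ell-e-1}x} \right)^{y_{de+\deg x_e}}.
$$
Both lie in $k^\times$, since the products are empty if $x \in A$ and no factor vanishes if $x \notin A$.

\begin{thm}[{Gross-Koblitz-Thakur formula, \cite[Theorems 1.4.1 and 5.1.3]{Cha25}}] \label{thm-main}
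Let $x \in \nfk^{-1}A$ and $y \in (q^{d\ell}-1)^{-1}\ZZ$.
\begin{enumerate}
\item In terms of factorials,
\begin{align*}
\ggs(x) &= \delta(x) \prod_{i=0}^{\ell-1} \vgf\left(\anginf{v^ix}\right)^{-1}, \\
\ggs(x,y) &= \delta(x,y) \prod_{i=0}^{\ell-1} \vgf\left(\anginf{v^ix}, -\ang{q^{di}y}\right)^{-1}.
\end{align*}
\item In terms of gamma values,
$$
\ggs(x) = \kappa_1 \prod_{i=0}^{\ell-1} \vgg\left(\anginf{v^ix}\right)^{-1},
\quad
\ggs(x,y) = \kappa_2 \prod_{i=0}^{\ell-1} \vgg\left(\anginf{v^ix}, \ang{q^{di}y}\right),
$$
where, with $\beta := \prod_{i=0}^{\ell-1} \anginf{v^ix}^\flat$, the constants $\kappa_1, \kappa_2 \in \ovl{k}^\times$ are
$$
\kappa_1 = \delta(x)/\beta
\quad\text{and}\quad
\kappa_2 = \beta\,\delta(x,y) \left( \ggs(x)/\delta(x) \right)^{q-1}.
$$
\item For every $a \in A$ and $r \in \ZZ$, the values $\vgg\big(\frac{a}{v-1}\big)$ and $\vgg\big(\frac{a}{v-1}, \frac{r}{q^d-1}\big)$ lie in $\ovl{k}$.
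\end{enumerate}
\end{thm}

\subsubsection{Earlier work}

The proof in \cite{Cha25} has two halves.
In the first, the product of gamma values telescopes to a limit of products $P_N$.
This is Thakur's argument \cite[Section 8.6]{Tha04}, extended by Chang to two variables.
Thakur deduced the algebraicity of the limit from the interpolation of the $P_N$ by Anderson's solitons, or Coleman functions (see \cite{And92}, and \cite{Tha99} for another approach to them).

The second half, which holds the difficulty, identifies the limit with a Gauss sum.
Chang starts from the identity of Anderson-Brownawell-Papanikolas \cite[Theorem 5.4.4]{ABP04}, proved by $\infty$-adic analysis, which expresses $P_N(x)$ through torsion points of the Carlitz module and of its adjoint.
He then shows that these points reduce to dual bases for the trace form, by comparing the residue, Poonen, and trace pairings \cite[\S\S 3.3 and 6.2]{Cha25}.
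The comparison uses Moore determinants and Dirichlet's theorem on primes in progressions.

We know of no other proof.
The later papers of Chang-Tsui \cite{CT25} and Wei \cite{Wei26} take the formula from \cite{Cha25}; the latter interprets the gamma values as crystalline periods of soliton $t$-motives.
Bassil-Papanikolas \cite{BP26} extend identities from \cite[\S 5.4]{ABP04} to Drinfeld modules of higher rank.

\subsubsection{Strategy of proof}

We replace the whole second half by a direct proof of the following congruence.

\begin{thm}[Congruence for Gauss sums, Theorem \ref{thm-congruence}]
If $x \in \nfk^{-1}A$ has negative degree, then for every $N \geq 0$,
$$
(\bggs_x)^{\tau_q^N} \equiv \prod_{a \in A_{+,N}} \left(1 + \frac{x}{a}\right) \pmod{v^{q^N}}.
$$
\end{thm}

By a formula of Carlitz, the numbers $P_i(x) - 1$ are the coefficients of a power series $C_x$ with $C_x \circ C_\mfk = C_{\mfk x}$.
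We cannot substitute a non-zero root $\lambda$ of $C_\mfk$ into this identity of power series, but we can do so after truncating it.
The first $N$ terms then vanish because $C_\mfk(\lambda) = 0$, and the remaining $n$ terms give the Fourier expansion of $C_{\mfk x}(\lambda)$ on the residue field, modulo $v^{q^N}$.
The Gauss sum picks out one coefficient.

For the first half we keep the telescoping of Thakur and Chang, arranged as a one-step recursion for $P_N$.
The full proof of Theorem \ref{thm-main} occupies \S\ref{sec-preliminaries}, \S\ref{sec-gauss-sums} and \S\ref{subsec-gkt}.
Apart from the facts recalled above to define $\bggs_x$, it uses only Hensel's lemma and the orthogonality of characters.
Applications are given in \S\ref{subsec-applications}.

\begin{rem}
The congruence can also be extracted from \cite[Theorem 3.3.1]{Cha25} together with \cite[Theorem 5.4.4]{ABP04}, so our contribution is its proof.
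The general plan of representing a character by a power series and then applying orthogonality goes back to Dwork.
It underlies the proofs of the classical formula by Boyarsky \cite{Boy80} and Robert \cite{Rob01}.
\end{rem}

\section{Preliminaries} \label{sec-preliminaries}

\subsection{The coefficients of Carlitz polynomials}

In this section, we collect three standard facts going back to Carlitz \cite{Car35} (see also \cite[Chapter 3]{Gos96}), together with their proofs.
We view $P_i$ as a polynomial over $k$ and put $\Psi_i := P_i - 1$.

\begin{lem} \label{lem-carlitz}
The following hold.
\begin{enumerate}
\item $C_b(X) = \sum_{i \geq 0} \Psi_i(b) X^{q^i}$ for all $b \in A$.
\item For $x \in A_v$, $b \in A$ and $r \geq 0$, we have $\Psi_r(x) \in A_v$ and
$$
\Psi_r(bx) = \sum_{i+j=r} \Psi_i(x) \Psi_j(b)^{q^i}.
$$
\item $C_\mfk(X) \equiv X^{q^n} - X \pmod{v}$.
\end{enumerate}
\end{lem}

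\begin{proof}
(1) Write $C_b(X) = \sum_i f_i(b) X^{q^i}$.
Then $f_0(b) = b$, and $C_b \circ C_\theta = C_\theta \circ C_b$ gives $(\theta^{q^i} - \theta) f_i = f_{i-1}^q - f_{i-1}$ for $i \geq 1$.
So $f_i(b)$ is a polynomial in $b$ of degree $q^i$ without constant term.
For $a \in A_{+,i}$, the polynomial $C_a$ is monic of degree $q^i$, whence $f_i(-a) = -1$.
Thus $f_i$ and $\Psi_i$ agree at $0$ and at the $q^i$ points $-a$, and are therefore equal.

(2) For $x \in A$, both claims follow from (1) and $C_{bx} = C_x \circ C_b$.
They extend to $A_v$ by continuity.

(3) For $i < d$, every $a \in A_{+,i}$ is prime to $v$, so $P_i(v) \equiv 1 \pmod{v}$.
By (1), we get $C_v(X) \equiv X^{q^d} \pmod{v}$.
Now iterate $\ell$ times and subtract $X$.
\end{proof}

\section{Geometric Gauss sums} \label{sec-gauss-sums}

In this section, we prove the congruence on which the rest of the paper depends.

\subsection{A sum over torsion points}

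Let $R$ be the ring of integers of the unramified extension $k_v\FF$ of $k_v$.
Its maximal ideal is $vR$, and $\FF$ maps isomorphically onto $R/vR = \FF_\Pfk$.
By Lemma \ref{lem-carlitz}(3) and Hensel's lemma, for each $z \in \FF$ there is a unique $\lambda_z \in R$ with
$$
C_\mfk(\lambda_z) = 0
\quad\text{and}\quad
\lambda_z \equiv z \pmod{v}.
$$
For $x \in \nfk^{-1}A$, the element $C_{\mfk x}(\lambda_z)$ is a root of $C_\nfk$ reducing to $C_{\mfk x}(\ovl{z})$, so it equals $\omega(C_{\mfk x}(\ovl{z}))$.
In particular, it is fixed by $\tau_q$.
Replacing $z$ by $z^{-1}$ in the definition of $\bggs_x$, we find
\begin{equation} \label{eq-sum}
(\bggs_x)^{\tau_q^N} = 1 + \sum_{z \in \FF^\times} C_{\mfk x}(\lambda_z)\, z^{-q^N}
\quad\text{for all } N \geq 0.
\end{equation}

\subsection{The congruence}

\begin{thm} \label{thm-congruence}
If $x \in \nfk^{-1}A$ has negative degree, then for every $N \geq 0$,
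$$
(\bggs_x)^{\tau_q^N} \equiv P_N(x) \pmod{v^{q^N}R}.
$$
\end{thm}

\begin{proof}
Since $\mfk x$ is a polynomial of degree less than $n$, the coefficient of $X^{q^r}$ in $C_{\mfk x}(X)$ vanishes for $r \geq N+n$.
So Lemma \ref{lem-carlitz}(1) and (2) give, for $z \in \FF$,
$$
C_{\mfk x}(\lambda_z)
= \sum_{r=0}^{N+n-1} \Psi_r(\mfk x) \lambda_z^{q^r}
= \sum_{i=0}^{N+n-1} \Psi_i(x) \Bigg( \sum_{j=0}^{N+n-1-i} \Psi_j(\mfk) \lambda_z^{q^j} \Bigg)^{q^i}.
$$
If $i < N$, the inner sum includes all $j \leq n$, so it is $C_\mfk(\lambda_z) = 0$.
If $i \geq N$, it stops before $j = n$, so it is congruent to $-z$ modulo $v$ by Lemma \ref{lem-carlitz}(3).
As the characteristic is $p$, its $q^i$-th power is then congruent to $-z^{q^i}$ modulo $v^{q^i}$.
Since each $\Psi_i(x)$ lies in $A_v$, we obtain
\begin{equation} \label{eq-fourier}
C_{\mfk x}(\lambda_z) \equiv -\sum_{i=N}^{N+n-1} \Psi_i(x) z^{q^i} \pmod{v^{q^N}R}.
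\end{equation}
The sum $\sum_{z \in \FF^\times} z^{q^i-q^N}$ is $-1$ for $i = N$.
It is $0$ for $N < i < N+n$, because $q^n-1$ does not divide $q^N(q^{i-N}-1)$.
Substituting \eqref{eq-fourier} into \eqref{eq-sum} therefore gives $1 + \Psi_N(x) = P_N(x)$.
\end{proof}

Translation by $b \in A$ permutes $A_{+,N}$ when $N > \deg b$, and then leaves $P_N$ and $P_N^\flat$ unchanged.
Hence for all $x \in \nfk^{-1}A$ and $s \geq 0$, the theorem yields the $v$-adic limit
\begin{equation} \label{eq-limit}
(\bggs_x)^{\tau_q^s} = \lim_{M \to \infty} P_{s+Mn}(x).
\end{equation}

\begin{eg}
Let $v = \theta$, $\nfk = \theta - 1$ and $x = 1/\nfk$.
Then $\lambda_z = z\lambda_1$, where $\lambda_1 = (1-\theta)^{1/(q-1)}$, so \eqref{eq-sum} gives $\bggs_x = 1 - (1-\theta)^{1/(q-1)}$.
Lemma \ref{lem-carlitz}(2) with $b = \nfk$ gives $P_N(x) = 1 - (1-\theta)^{-(1+q+\cdots+q^N)}$.
In this case, \eqref{eq-limit} reflects the identity $1/(q-1) = -(1+q+q^2+\cdots)$ in $\ZZ_p$.
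\end{eg}

\section{Gross-Koblitz-Thakur formulas and applications}

In this section, we derive Theorem \ref{thm-main} from \eqref{eq-limit}, and then apply the same limit to other properties of geometric Gauss sums.

\subsection{Proof of the formulas} \label{subsec-gkt}

\subsubsection{Removing the multiples of \texorpdfstring{$v$}{v}}

\begin{lem} \label{lem-step}
Suppose $\xi + b = v\xi'$, where $\xi, \xi' \in A_v$ and $b \in A$ has degree less than $d$.
Then
$$
\frac{P_N(\xi)}{P_N^\flat(\xi)} =
\begin{cases}
P_{N-d}(\xi'), & \text{if } N \geq d, \\
v\xi', & \text{if } N < d \text{ and } b \in A_{+,N}, \\
1, & \text{otherwise}.
\end{cases}
$$
\end{lem}

\begin{proof}
The left side is $\prod_{a \equiv b} (\xi+a) \big/ \prod_{a \equiv 0} a$, where $a \in A_{+,N}$ and the congruences are modulo $v$.
If $N \geq d$, the two products run over $a = b + va'$ and $a = va'$ with $a' \in A_{+,N-d}$, and $(\xi+b+va')/(va') = (\xi'+a')/a'$.
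If $N < d$, the second product is empty, and only $a = b$ can occur in the first.
\end{proof}

\subsubsection{A single Gauss sum}

The next statement is equivalent to \cite[Theorem 5.1.1]{Cha25}.

\begin{prop} \label{prop-single}
Let $x \in \nfk^{-1}A$, and let $s = de + r$ with $0 \leq e < \ell$ and $0 \leq r < d$.
Put $\delta_s := v\anginf{v^{\ell-e-1}x}$ if $x_e \in A_{+,r}$, and $\delta_s := 1$ otherwise.
Then
\begin{equation} \label{eq-single}
(\bggs_x)^{\tau_q^s} = \delta_s \prod_{i=0}^{\ell-1} \ \prod_{\substack{t \geq 0 \\ t \equiv s+di \bmod n}} P_t^\flat\left(\anginf{v^ix}\right).
\end{equation}
In particular, $\bggs_x \neq 0$.
\end{prop}

\begin{proof}
For $j \in \ZZ$, rotate the digits of $x$ to form $\xi_j := \mfk^{-1} \sum_{i=0}^{\ell-1} x_{j+i}v^i$.
Then $\xi_j$ has negative degree, depends only on $j$ modulo $\ell$, and satisfies $\xi_j + x_j = v\xi_{j+1}$.
As $\xi_0 = \anginf{x}$, it follows that $\xi_{-i} = \anginf{v^ix}$ for $i \geq 0$.

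Let $N = s + Mn = d(e+M\ell) + r$.
Applying Lemma \ref{lem-step} repeatedly, until the degree has dropped from $N$ to $r$, we get
$$
P_N(\xi_0)
= P_N^\flat(\xi_0) P_{N-d}(\xi_1)
= \cdots
= \delta_s \prod_{j=0}^{e+M\ell} P_{N-dj}^\flat(\xi_j),
$$
where the last step is $P_r(\xi_e) = \delta_s P_r^\flat(\xi_e)$.
The factors with $j \equiv -i \pmod{\ell}$ are exactly the $P_t^\flat(\anginf{v^ix})$ with $0 \leq t \leq N$ and $t \equiv s+di \pmod{n}$.
Now let $M \to \infty$ and use \eqref{eq-limit}.
\end{proof}

\subsubsection{Monomials and algebraicity}

\begin{proof}[Proof of Theorem \ref{thm-main}]
(1) The product of \eqref{eq-single} over $0 \leq s < n$ is the first formula.
For the second, raise \eqref{eq-single} to the power $y_s$ before multiplying.
The $\delta_s$ contribute $\delta(x,y)$, and $P_t^\flat(\anginf{v^ix})$ receives the exponent $y_{t-di}$.
This is the required exponent: multiplication by $q^{di}$ modulo $\ZZ$ rotates the digits of $y$, so that in $\ZZ_p$,
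$$
-\ang{q^{di}y} = \frac{1}{1-q^n} \sum_{t=0}^{n-1} y_{t-di}\,q^t = \sum_{t \geq 0} y_{t-di}\,q^t.
$$

(2) The first formula follows from (1) and the definition of $\vgg$.
For $w \in \ZZ_p$, corresponding digits of $w-1$ and $-w$ add up to $q-1$.
Hence for $\xi \in A_v$,
$$
\vgf(\xi,-w)^{-1} = \xi^\flat\, \vgg(\xi,w)\, \vgf(\xi)^{1-q}.
$$
Take $(\xi,w) = (\anginf{v^ix}, \ang{q^{di}y})$, multiply over $0 \leq i < \ell$, and apply both formulas of (1).

(3) Take $\nfk = v-1$, so that $\ell = 1$, and let $x = a/(v-1)$.
The factors $P_t^\flat(x)$ and $P_t^\flat(\anginf{x})$ lie in $k^\times$ and coincide for large $t$.
So \eqref{eq-single} shows that $\prod_{t \equiv s \bmod d} P_t^\flat(x) \in \ovl{k}^\times$ for $0 \leq s < d$.
The $q$-adic digits of any element of $(q^d-1)^{-1}\ZZ$ are eventually periodic with period $d$.
Thus, up to factors in $k^\times$, both gamma values are monomials in these $d$ products.
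\end{proof}

\begin{rem}
Chang also records a version for the quotient of $\vgg(x,w)$ by the arithmetic gamma function \cite[Theorem 5.1.4]{Cha25}.
As explained there, it is obtained by dividing Theorem \ref{thm-main}(1) by Thakur's arithmetic formula \cite[Theorem VI]{Tha88}.
\end{rem}

\subsection{Further properties of geometric Gauss sums} \label{subsec-applications}

The following three results are \cite[Theorems 1.3.1--1.3.3]{Cha25}, where they are deduced from the Gross-Koblitz-Thakur formula and the functional equations of the gamma functions.
We read them off from the finite products in \eqref{eq-limit}.

\subsubsection{Reflection formula}

\begin{cor} \label{cor-reflection}
If $x \in \nfk^{-1}A \setminus A$, then $\prod_{\epsilon \in \Fq^\times} \ggs(\epsilon x) = v^\ell$.
\end{cor}

\begin{proof}
Let $E_M(X) := X\prod_a (1+X/a)$, where $a$ runs over the non-zero polynomials of degree less than $M$.
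It is invariant under translation by these polynomials.
For $\xi \in A_v \setminus A$, separating the multiples of $v$ gives
$$
\frac{E_{M+d}(v\xi)}{E_M(\xi)} = v \prod_{\substack{\deg a < M+d \\ v \nmid a}} \frac{a+v\xi}{a}.
$$
This tends to $v$ as $M \to \infty$, because $a$ and $a+v\xi$ meet each unit class modulo $v^r$ equally often once $M \geq dr$.
Apply this to $\xi = x, vx, \ldots, v^{\ell-1}x$.
Since $v^\ell x - x \in A$, we have for large $M$
$$
\prod_{\epsilon \in \Fq^\times} \prod_{N=M}^{M+n-1} P_N(\epsilon x)
= \frac{E_{M+n}(x)}{E_M(x)}
= \frac{E_{M+n}(v^\ell x)}{E_M(x)}
\longrightarrow v^\ell.
$$
By \eqref{eq-limit}, the left side tends to $\prod_\epsilon \ggs(\epsilon x)$.
\end{proof}

\subsubsection{Hasse-Davenport product relation}

\begin{cor}
Let $g \in A_{+,h}$ be prime to $v$, let $f$ be the order of $v$ modulo $g\nfk$, and form the Gauss sums with $g\nfk$ in place of $\nfk$.
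For $x \in \nfk^{-1}A$ and $y \in (q^{df}-1)^{-1}\ZZ$,
$$
\prod_{\alpha \bmod g} \ggsf\left(\frac{x+\alpha}{g},y\right) \bigg/ \ggsf\left(\frac{\alpha}{g},y\right) = \ggsf(x,q^hy).
$$
The same identity holds with the second arguments omitted.
\end{cor}

\begin{proof}
Each element of $A_{+,N+h}$ is uniquely $ga + \alpha$ with $a \in A_{+,N}$ and $\deg \alpha < h$.
Therefore
$$
\prod_{\deg \alpha < h} \frac{P_N((x+\alpha)/g)}{P_N(\alpha/g)}
= \prod_{a,\alpha} \frac{x+ga+\alpha}{ga+\alpha}
= P_{N+h}(x).
$$
Let $N \to \infty$ in the class of $s$ modulo $df$, raise to the power $y_s$ (respectively $1$), and multiply over $0 \leq s < df$.
\end{proof}

\subsubsection{Stickelberger's theorem}

The group $\Gal(K_\nfk\FF/k)$ consists of the automorphisms $\sigma_{c,s}$, for $c \in (A/\nfk)^\times$ and $s \in \ZZ/n\ZZ$, which act as $C_c$ on $\Lambda_\nfk$ and as $\tau_q^s$ on $\FF$.
The decomposition group $D$ of $v$ is generated by $\sigma_{v,d}$ (see \cite[Chapter 12]{Ros02}).
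Let $\Qfk$ be the prime of $K_\nfk\FF$ given by its inclusion in $\CC_v$, and let $B$ be the set of $b \in A_+$ prime to $\nfk$ with $\deg b < \deg \nfk$.

\begin{cor}
Let $x = a_0/\nfk \neq 0$, where $a_0$ is prime to $\nfk$ and $\deg a_0 < \deg \nfk$.
Put $\eta := \sigma_{a_0,\deg \nfk} \sum_{b \in B} \sigma_{b,\deg b}^{-1}$.
Then $(\bggs_x) = \Qfk^\eta$ and $(\ggs(x)) = \Pfk^\eta$, as ideals of the integral closures of $A$ in $K_\nfk\FF$ and $K_\nfk$, respectively.
\end{cor}

\begin{proof}
As in Legendre's formula for factorials,
$$
\ord_v P_N(x) = \sum_{j \geq 1} \Big( \#\{a \in A_{+,N} : v^j \mid a_0 + a\nfk\} - \#\{a \in A_{+,N} : v^j \mid a\} \Big).
$$
The terms with $dj \leq N$ vanish, and the second set is empty for $dj > N$.
Writing $a_0 + a\nfk = v^jb$, we see that the sum counts the pairs $(b,j) \in B \times \ZZ$ with
$$
v^jb \equiv a_0 \pmod{\nfk}
\quad\text{and}\quad
dj + \deg b = N + \deg \nfk.
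$$
Here $b$ determines $j$.
Shifting $j$ by $\ell$ preserves the congruence and changes $dj$ by $n$, so a given $b$ occurs exactly when $\sigma_{a_0,N+\deg \nfk}\,\sigma_{b,\deg b}^{-1} \in D$.
This condition depends only on $N$ modulo $n$, so by \eqref{eq-limit} the count equals $\ord_\Qfk (\bggs_x)^{\tau_q^N}$.

By \eqref{eq-sum}, we have $(\bggs_x)^{\sigma_{c,N}} = (\bggs_{cx})^{\tau_q^N}$.
Applying the count to $\anginf{cx}$, we get for every $\sigma \in \Gal(K_\nfk\FF/k)$
$$
\ord_\Qfk (\bggs_x)^\sigma
= \#\{b \in B : \sigma\,\sigma_{a_0,\deg \nfk}\,\sigma_{b,\deg b}^{-1} \in D\}
= \ord_\Qfk (\Qfk^\eta)^\sigma.
$$
Thus $(\bggs_x)$ and $\Qfk^\eta$ agree at all primes above $v$.
No other prime occurs, by Corollary \ref{cor-reflection} and the integrality of the Gauss sums over $A$.
The second equality follows by taking norms to $K_\nfk$, as $\Qfk$ has residue degree one over $\Pfk$.
\end{proof}

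\end{document}
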